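\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\em #1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the random field Ising model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

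\begin{abstract}
Consider the nearest-neighbor Ising model on $\Z^d$ with unit couplings and independent centered Gaussian fields. We show that, as $d\to\infty$, its rescaled phase diagram converges to the mean-field diagram of Schneider and Pytte. In particular, at zero temperature long-range order is lost when the standard deviation of the field is $(1-o(1))\sqrt{8/\pi}\,d$. We also find the limiting magnetization for general symmetric fields. The proof adapts the Sapozhenko-type approximation scheme used by Hamm and Kahn for the random Erd\H{o}s--Ko--Rado problem.
\end{abstract}

\section{Introduction}\label{Intro}

A basic expectation of statistical mechanics is that mean-field theory becomes exact as the dimension grows. For many models without disorder this is a theorem (see e.g.\ \cite{KS,BC}). The usual proofs rely on reflection positivity or on Griffiths-type inequalities, and a random field of both signs destroys these tools.

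This paper treats the question for the random field Ising model. We begin with the definitions, scaling the couplings so that each site has total coupling~1.

Let $h=(h_x:x\in\Z^d)$ be i.i.d.\ with a symmetric law $\nu$. For a finite $\Lambda\sub\Z^d$ and boundary values $b:\Z^d\sm\Lambda\to[-1,1]$, extend each $\sigma\in\{\pm1\}^\Lambda$ by $b$ and set
\[
S(\sigma)=\frac1{2d}\sum_{xy}\sigma_x\sigma_y,\qquad
\mu^b_{\Lambda,h}(\sigma)=\frac1{Z(h)}\exp\Big[\beta S(\sigma)+\beta\sum_{x\in\Lambda}h_x\sigma_x\Big],
\]
where the first sum is over edges meeting $\Lambda$. The measure for $\beta=\infty$ is the limit as $\beta\to\infty$. Write $\langle\cdot\rangle^b_\Lambda$ for expectation under $\mu^b_{\Lambda,h}$. By the FKG inequality, $\langle\sigma_x\rangle_\Lambda^b$ increases with $b$, and the {\em spontaneous magnetization}
\[
m_d=\lim_{\Lambda\uparrow\Z^d}\E\langle\sigma_0\rangle^{+1}_\Lambda
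\]
exists as a decreasing limit. The model has {\em long-range order} if $m_d>0$.

Mean-field theory is expressed in terms of
\[
F(t)=\E\tanh\beta(t+h_0),\qquad \Phi(t)=\frac{t^2}2-\int_0^tF(t')\,dt'.
\]
It predicts that the magnetization is $m_*$, the largest global minimizer of $\Phi$. (Thus $F(m_*)=m_*\in[0,1]$.) For $\nu=N(0,\eps^2)$ the prediction was worked out by Schneider and Pytte \cite{SP}: here $m_*>0$ if and only if
\[
\chi(\beta,\eps):=F'(0)=\beta\,\E\cosh^{-2}(\beta h_0)>1,
\]
where $\chi(\infty,\eps)=\sqrt{2/\pi}/\eps$. Other laws were considered by Aharony \cite{Ah}. For rigorous results on the complete graph see \cite{SW}.

\begin{question}\label{Q}
Does the phase diagram of the model on $\Z^d$ tend to the mean-field diagram as $d\to\infty$? Does $m_d$ tend to $m_*$?
\end{question}

Earlier results on $\Z^d$ concern the two ends of the range of $\eps$. Imry and Ma \cite{IM} predicted that order survives a weak field exactly when $d\ge3$. Aizenman and Wehr \cite{AW} proved the negative half. The positive half is due to Imbrie \cite{Im} at zero temperature and to Bricmont and Kupiainen \cite{BK} at low temperature. Ding and Zhuang \cite{DZ} found a short proof, and Ding, Liu and Xia \cite{DLX} extended the result to all temperatures below the critical temperature of the pure model. All of these require a sufficiently weak field. For sufficiently strong fields there is no order \cite{Be,CJN}. To our knowledge, even the order of growth in $d$ of the critical field strength had not been determined.

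Our main result answers Question~\ref{Q} for Gaussian fields.

\begin{thm}\label{MT}
Let $\nu=N(0,\eps^2)$ with $\eps>0$, and let $\beta\in(0,\infty]$.

\smallskip\noindent
{\rm (a)} If $\chi(\beta_0,\eps_0)>1$, then $m_d-m_*\to0$ as $d\to\infty$, uniformly over $\beta\in[\beta_0,\infty]$ and $\eps\in(0,\eps_0]$. For large $d$ there is long-range order throughout this range.

\smallskip\noindent
{\rm (b)} For every $d$ we have $m_d\le m_*$. In particular there is no long-range order if $\chi(\beta,\eps)\le1$.
\end{thm}

\noindent
Passing to unit couplings multiplies $\eps$ by $2d$, which gives the value in the abstract. Part (b) is easy, and the substance of the theorem is (a). Its proof uses very little about $\nu$, and also gives the following statement, which needs no moment assumption.

\begin{thm}\label{GT}
Fix $\beta<\infty$ and a symmetric law $\nu$. Suppose $m_*$ is the only minimizer of $\Phi$ on $[0,\infty)$, and that $m_*=0$ or $F'(m_*)<1$. Then $m_d\to m_*$.
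\end{thm}

There are two obstacles to a Peierls argument in this regime. First, a positive fraction of the spins (nearly half, if $m_*$ is small) point against the ambient phase, so contours must be drawn using local averages. Second, a contour with $n$ edges costs energy of order only $n/d$, whereas there are $\exp[\Theta((n/d)\log d)]$ such contours around a given site when $n$ is large \cite{LM,BB}. So the union bound fails before the field has even been considered.

Hamm and Kahn \cite{HK} met a similar failure in their work on the Erd\H{o}s--Ko--Rado property of random hypergraphs. Building on Sapozhenko \cite{Sap}, they used sparse random samples to assign each potential violator an approximation from a short list. Large deviation bounds were then needed for the few approximations and for small corrections. That idea, together with their division of the argument into two phases, is the basis of our proof.

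We also borrow the following. Reversing the field along with the spins is the device of Ding and Zhuang \cite{DZ}. Control of the field by coarse-graining comes from \cite{Ch,FFS}, and coarse-graining in only some coordinates was used in high dimensions by Bassan, Gilboa and Peled \cite{BGP}. Bounding contour weights by a mean-field functional is familiar from Kac models \cite{CP}, and nets of local fields are a standard route to mean-field free energies (e.g.\ \cite{BM}). Such free energy estimates have errors proportional to the volume. Here every error must be small compared with the cost of the contour, which may be as little as $O(1/d)$ per site {\em of the contour}.

Section~\ref{Prelim} collects some tools. Section~\ref{Setting} reduces the lower bounds on $m_d$ to an estimate for contours of a given size, and Section~\ref{Main} proves that estimate. The upper bounds are in Section~\ref{Upper}.

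\section{Preliminaries}\label{Prelim}

{\em Usage}

Distance is graph distance in $\Z^d$, and $B(X,r)$ is the set of sites within distance $r$ of $X$. The edge boundary of $X$ is $\partial X$. A set is {\em $j$-linked} if it becomes connected when sites at distance at most $j$ are joined. We put $\sgn0=1$, assume $d$ is large where necessary, and set $\eta=d^{-1/100}$.

The norm and inner product are those of $\ell^2(\Z^d)$. Let
\[
Pa(x)=\frac1{2d}\sum_{y\sim x}a_y,\qquad \D(a)=\frac1{2d}\sum_{xy}(a_x-a_y)^2,
\]
the second sum being over all edges. For finitely supported $a$ we have $\D(a)=\ip a{(1-P)a}\le2\|a\|^2$ and $\|(1-P)a\|^2\le2\D(a)$.

\head{Large deviations}

We use the bounded differences inequality \cite{McD}: if changing the $i$th of several independent variables changes a function $Y$ of them by at most $a_i$, then
\begin{equation}\label{bd}
\PP(|Y-\E Y|>t)\le2\exp[-2t^2/\textstyle\sum a_i^2].
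\end{equation}
Call a family $(\zeta_x:x\in\Z^d)$ {\em half-independent} if its members at even sites are independent, and so are its members at odd sites. Splitting by parity shows that \eqref{bd} holds for sums of half-independent variables, up to the values of the constants.

\begin{prop}\label{avg}
Let $(\zeta_x)$ be half-independent and centered, with $|\zeta_x|\le2$, and let $a>0$. Then $\PP(|P\zeta(x)|>a)\le2e^{-da^2/4}$ for each $x$, and for finite $X$,
\[
\PP\big(|\{x\in X:|P\zeta(x)|>a\}|\ge t\big)\le2\exp\big[|X|e^{-da^2/8}-a^2t/32\big].
\]
\end{prop}

\begin{proof}
The first bound is \eqref{bd}. Let $I_x$ indicate that $|P\zeta(x)|>a$, and restrict $x$ to the sites of $X$ of one parity. These $I_x$ are functions of independent variables, each of which affects at most $2d$ of them. Finner's generalized H\"older inequality \cite{Fi} then says that
\[
\E\exp[\lambda\textstyle\sum I_x]\le\prod(\E\exp[2d\lambda I_x])^{1/2d}.
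\]
For $\lambda=a^2/16$ the right side is at most $\exp[|X|e^{-da^2/8}]$. Now apply Markov's inequality at level $t/2$ to each parity.
\end{proof}

\head{Sampling and counting}

The next statement is an instance of Maurey's empirical method \cite{Pi}.

\begin{prop}\label{sample}
Let $a:\Z^d\to[-2,2]$ vanish off a finite set $X$. There is an $\hat a$ vanishing off $X$, with values in $\{0,\pm2d^{3/4}\}$, that has at most $3|X|d^{-3/4}$ nonzero values and satisfies $\|P(a-\hat a)\|^2\le6|X|d^{-1/4}$.
\end{prop}

\noindent We call $\hat a$ a {\em sample} of $a$.

\begin{proof}
Independently for each $x$, let $\hat a_x=2d^{3/4}\sgn a_x$ with probability $|a_x|d^{-3/4}/2$, and $\hat a_x=0$ otherwise. The expected size of the support is at most $|X|d^{-3/4}$, and
\[
\E\|P(a-\hat a)\|^2=\frac1{2d}\sum_x{\rm Var}\,\hat a_x\le2|X|d^{-1/4}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{prop}\label{count}
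The number of sets of at most $n$ sites that can be visited by a walk of length at most $L$ from the origin is at most $2\exp[3\sqrt{ndL}]$.
\end{prop}

\begin{proof}
We may assume $n$ is a positive integer. List a nonempty such set in the order visited, repeating the last site to get $n$ terms. The increments form a vector in $\Z^{nd}$ of $\ell^1$-norm at most $L$. For any $\lambda>0$ there are at most $e^{\lambda L}(\sum_{i\in\Z}e^{-\lambda|i|})^{nd}\le\exp[\lambda L+2nd/\lambda]$ such vectors. Take $\lambda=\sqrt{2nd/L}$.
\end{proof}

\head{Isoperimetry}

Set $k=\lceil10\log_2d\rceil+1$. Given a set $I$ of $k$ coordinate directions, a {\em $j$-block} is a product of dyadic intervals of length $2^j$ in the directions of $I$ and single points in the other directions. For finite $A_0\sub\Z^d$, let $A_j$ be the union of the $j$-blocks in which $A_0$ has a strict majority. Let $A_j'=A_j\sd(A_j+2^je)$, where $e$ is the unit vector in the first direction of $I$. Since $A_j$ is finite, it is determined by $I$, $j$ and $A_j'$.

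\begin{prop}\label{blocks}
If $|\partial A_0|\le dN$, then $I$ can be chosen so that for all $j\ge1$:

\smallskip\noindent
{\rm (i)} $|A_j\sd A_0|\le2^jkN$;

\smallskip\noindent
{\rm (ii)} $A_j'$ is a union of at most $Nd^{-9j}$ $j$-blocks (so $A_j=\emptyset$ if $d^{9j}>N$);

\smallskip\noindent
{\rm (iii)} each site of $A_j'\cup(A_j\sd A_0)$ is within distance $2^{j+1}k$ of an edge of $\partial A_0$.
\end{prop}

\begin{proof}
Choose $I$ so that at most $kN$ edges of $\partial A_0$ have directions in $I$. In a $j$-block $X$, join each ordered pair of sites by changing one coordinate at a time, in a fixed order. Each edge is used at most $2^j|X|$ times. So $2|X\cap A_0||X\sm A_0|$ is at most $2^j|X|$ times the number of edges of $\partial A_0$ inside $X$. It is also at least $|X|\min\{|X\cap A_0|,|X\sm A_0|\}$, and (i) follows.

Since $|A_0\sd(A_0+2^je)|\le2^jkN$, (i) gives $|A_j'|\le3\cdot2^jkN$. Dividing by the block size $2^{jk}$ gives (ii). Finally, each site in (iii) lies in a block, or a union of two adjacent blocks, that meets both $A_0$ and its complement.
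\end{proof}

\head{A spectral inequality}

\begin{prop}\label{spec}
If $y$ is constant off a finite set, $z=Py$ and $\phi=(z+Pz)/2$, then
\[
\D(y)\ge\|y-\phi\|^2+\D(z)/2\qquad\mbox{and}\qquad\|\phi-z\|^2\le\D(z)/2.
\]
\end{prop}

\begin{proof}
Subtract the constant. The first bound follows from the spectral theorem, since for $\lambda\in[-1,1]$,
\[
(1-\lambda)-\Big(1-\frac{\lambda+\lambda^2}2\Big)^2=\frac{\lambda^2(1-\lambda)(3+\lambda)}4\ge\frac{\lambda^2(1-\lambda)}2.
\]
The second holds because $z-\phi=(1-P)z/2$.
\end{proof}

\section{Setting up}\label{Setting}

For $0<\gamma\le1/4$, say a pair $(\beta,\nu)$ with $\beta<\infty$ is {\em $\gamma$-regular} if $m_*\ge\gamma$,
\begin{equation}\label{contract}
F'\le1-\gamma\quad\mbox{on }[m_*-\gamma,m_*+\gamma],
\end{equation}
and
\begin{equation}\label{growth}
\Phi(t)-\Phi(m_*)\ge\gamma(|t|-m_*)^2\quad\mbox{for all }t.
\end{equation}
This forces $\beta\ge1$, since $m_*=F(m_*)\le\beta m_*$.

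Through the end of Section~\ref{Main} we work with a $\gamma$-regular pair, a box $\Lambda\ni0$, and the constant boundary value $b\equiv m_*$. We write $\mu_h$ for the Gibbs measure and $\PP$ for the joint law of $h$ and $\sigma\sim\mu_h$. The {\em local field} is
\[
u_x=P\sigma(x)\quad(x\in\Lambda),\qquad u_x=m_*\quad(x\notin\Lambda).
\]

Fix $\delta>0$, small in terms of $\gamma$, and set $\kappa=\gamma\delta/4$. {\em The letter $C$ denotes constants depending only on $\gamma$.} The symbols $O$, $\Omega$ and $o$ refer to $d\to\infty$. They may depend on $\gamma$ and $\delta$, but are uniform in everything else. We will prove
\begin{equation}\label{toshow}
\PP(|u_0-m_*|>\delta)=o(1).
\end{equation}

It is convenient to treat thermal noise as a second random field. Let $\ell$ be a logistic variable, with $\E\sgn(t+\ell)=\tanh\beta t$. Given $h$ and $\sigma$, choose $\ell_x$ ($x\in\Lambda$) independently, each with the law of $\ell$ conditioned on $\sgn(u_x+h_x+\ell_x)=\sigma_x$. Given $h$ and the odd spins, the even spins are independent with means $\tanh\beta(u_x+h_x)$. Consequently
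\begin{equation}\label{noise}
\mbox{\em the even $\ell_x$ are i.i.d.\ copies of $\ell$, independent of $h$ and the odd spins,}
\end{equation}
and the same holds with the parities exchanged. For $x\in\Lambda$ set
\[
f_x(t)=\sgn(t+h_x+\ell_x),\qquad g_x(t)=\tanh\beta(t+h_x),
\]
and for $x\notin\Lambda$ set $f_x=g_x=F$. These functions are nondecreasing and have mean $F$. The pairs $(f_x,g_x)$ are half-independent, and $\sigma_x=f_x(u_x)$ for all $x$.

\medskip
We first check that \eqref{toshow} gives the lower bounds in our theorems. It implies
\begin{equation}\label{lower}
\E\langle\sigma_0\rangle_\Lambda^{+1}\ge\E f_0(u_0)\ge F(m_*-\delta)-o(1)\ge m_*-\delta-o(1),
\end{equation}
where $\delta$ may be taken arbitrarily small. A pair as in Theorem~\ref{GT} with $m_*>0$ is $\gamma$-regular for some $\gamma$, because $F'$ is continuous, $\Phi''(m_*)>0$ and $\Phi(t)\ge t^2/2-|t|$. When $m_*=0$ the lower bound is just $m_d\ge0$.

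For Theorem~\ref{MT}(a) we may assume $\beta_0<\infty$, since $\chi(\beta,\eps_0)\to\chi(\infty,\eps_0)$. For $t\ge0$ we have $F(t)=\PP(|h_0+\ell|<t)$, with $h_0$ and $\ell$ independent and having even log-concave densities. So $F$ is concave on $[0,\infty)$, and $F(t)$ increases with $\beta$ and decreases with $\eps$. Hence there is an $a\in(0,1/2]$ with $F(a)\ge a+a^2$ for all finite $\beta\ge\beta_0$ and all $\eps\le\eps_0$.

It follows that $m_*$ is the unique positive fixed point of $F$, and that $m_*\ge a+a^2$. At $t_0=m_*-a^2/2$ we have $F(t_0)-t_0\le a^2/2$, so concavity gives $F'\le1-a^2/2$ on $[t_0,\infty)$. Also $\Phi$ decreases on $[0,m_*]$. Thus all these pairs are $(a^6/16)$-regular, and \eqref{lower} holds uniformly. Letting $\beta\to\infty$ with $\Lambda$ fixed extends it to $\beta=\infty$.

\medskip
We now introduce contours. Say $x$ has {\em type} $+$ if $|u_x-m_*|\le\delta$, type $-$ if $|u_x+m_*|\le\delta$, and type 0 otherwise. An edge $xy$ is a {\em wall} if $\sgn u_x\ne\sgn u_y$. A site is {\em singular} if it has type 0 or lies on a wall. A {\em contour} is a 2-linked component $\Gamma$ of the (finite) set of singular sites.

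Each unit square has an even number of walls, all in one contour. So the walls in $\Gamma$ form a cut. Since $\Z^d\sm\Lambda$ is connected and contains no wall, this cut is $\partial A_0$ for a unique, possibly empty, $A_0=A_0(\Gamma)\sub\Lambda$. The set $B(\Gamma,2)$ is connected and has no singular sites outside $\Gamma$. Hence there is a sign $\theta$ with
\begin{equation}\label{theta}
\sgn u=\theta(1-2\cdot\one_{A_0})\quad\mbox{on }B(\Gamma,2).
\end{equation}
Moreover $\sgn u=\prod_\Gamma(1-2\cdot\one_{A_0(\Gamma)})$ everywhere. So if the origin does not have type $+$, then $0\in\Gamma\cup A_0(\Gamma)$ for some contour $\Gamma$. We call such a contour {\em relevant}.

Given $\Gamma$, let $w_0(x)$ be the fraction of the edges at $x$ that lie in $\partial A_0$. Give each $x\in\Gamma$ the {\em mass} $w_0(x)+\one\{x\mbox{ has type }0\}$, and other sites mass zero. The total mass is
\[
M(\Gamma)=|\{x\in\Gamma\mbox{ of type }0\}|+|\partial A_0|/d.
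\]

Fix a maximal set $T=T(\Gamma)\sub\Gamma$ with pairwise distances at least 9. Then $\Gamma\sub B(T,8)$ and $T$ is 18-linked. If $0\in A_0$, a coordinate axis meets $\Gamma$ on both sides of the origin. So a relevant contour is within distance ${\rm diam}\,\Gamma\le18|T|$ of the origin, and
\begin{equation}\label{walk}
\mbox{\em $T$ is visited by a walk of length at most $70|T|$ from the origin.}
\end{equation}

Call $x$ {\em typical} if $|P[f(t)](x)-F(t)|\le2\kappa$ for each of the four values $t=\pm m_*\pm\delta$. By \eqref{contract}, a typical $x$ satisfies, for $m\in\{\pm m_*\}$,
\begin{equation}\label{typ}
P[f(m+\delta)](x)\le m+\delta-2\kappa,\qquad P[f(m-\delta)](x)\ge m-\delta+2\kappa.
\end{equation}

\begin{lemma}\label{skeleton}
With probability $1-e^{-\Omega(d)}$, every relevant contour satisfies
\begin{equation}\label{thick}
M(\Gamma)\ge\kappa^2d\,|T|/4.
\end{equation}
\end{lemma}

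\begin{proof}
We claim that if $x\in\Gamma$ and all sites of $B(x,2)$ are typical, then $B(x,4)$ has mass at least $\kappa^2d/2$. Suppose not, and let $y\in\Gamma\cap B(x,2)$.

Fewer than $\kappa d$ neighbors of $y$ have type 0. If $u$ has opposite signs at neighbors $y+e$ and $y+e'$, with $e'\ne-e$, then one of the two edges joining them to $y+e+e'$ is a wall. Different pairs give different walls. So if $y$ had $\kappa d$ neighbors of each sign, $B(y,2)$ would have mass at least $\kappa^2d-2$, which is too much. Thus all but a $\kappa$-fraction of the neighbors of $y$ have a common nonzero type. Then $y$ has that type too. For $y\in\Lambda$ this follows from \eqref{typ}, and for $y\notin\Lambda$ from the fact that $y$ has at most one neighbor in $\Lambda$.

In particular $x$ does not have type 0, so it lies on a wall. Applying the preceding paragraph to both ends, we see that at least $d$ of the $2d$ unit translates of this wall are walls. The same then holds for each of these translates. This gives at least $(d^2-2d)/2$ walls of $\Gamma$ in $B(x,3)$, and so mass at least $d/2-1$. The contradiction proves the claim.

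The balls $B(x,4)$, $x\in T$, are disjoint. So if \eqref{thick} fails and $|T|=t$, then at least $t/2$ sites of $T$ are within distance 2 of an atypical site. At least $t/4$ of them are within distance 2 of an atypical site of one particular parity. For a fixed $T$ and a fixed parity these events are independent. By \eqref{walk} and Propositions~\ref{avg} and~\ref{count}, the failure probability is at most
\[
\sum_{t\ge1}2e^{26t\sqrt d}\cdot2^{t+1}\big(8(2d+1)^2e^{-\kappa^2d}\big)^{t/4}=e^{-\Omega(d)}.\qedhere
\]
\end{proof}

Let $\K_N$ be the event that some relevant contour satisfies \eqref{thick} and $\lceil M(\Gamma)\rceil=N$. This requires $N\ge\kappa^2d/4$. So \eqref{toshow} will follow if we show that, for each such $N$,
\begin{equation}\label{toshow2}
\PP(\K_N)=O(e^{-\sqrt N}).
\end{equation}

\section{Main estimate}\label{Main}

We now fix $N\ge\kappa^2d/4$ and prove \eqref{toshow2}. For each outcome in $\K_N$ choose a contour $\Gamma$ witnessing it, with the associated $A_0$, $\theta$ and $T$. The energy we hope to recover by erasing $\Gamma$ is of the order of
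\[
G:=\sum_{x\in\Gamma\text{ of type }0}(|u_x|-m_*)^2+|\partial A_0|/d\ \ge\ \delta^2N/2.
\]

\noindent{\em Plan.}
To erase $\Gamma$, we reverse the spins and fields on a set $A$ close to $A_0$, and resample the spins on a set $U$ containing most sites of $\Gamma$ of type 0. The first phase constructs $A$ and $U$ from a {\em record} that takes only $e^{o(N)}$ values. The second phase shows that the field and the noise behave as expected for all records at once, and then compares partition functions.

One point needs particular care. Just outside $U$ the local fields are known only to within $\delta$, and this produces an error of order $\delta^2|U|$. The obvious bounds on $|U|$ do not make this small compared with $G$. We will use \eqref{contract} to show that in fact $|U|\le CG/\delta$.

\head{First phase.}
Take $I$ and $A_1,A_2,\ldots$ from Proposition~\ref{blocks}. Let $\hat a$ be a sample of $\one_{A_0}-\one_{A_1}$, and set
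\[
A=\{x\in\Lambda:P(\one_{A_1}+\hat a)(x)>1/2\},\qquad s=\theta(1-2\cdot\one_A).
\]
Let $w(x)$ be the fraction of the edges at $x$ that lie in $\partial A$, and put $|w|=\sum_xw(x)=|\partial A|/d$.

We measure everything relative to $s$:
\[
\tau_x=s_x\sigma_x,\qquad f^s_x(t)=s_xf_x(s_xt),\qquad g^s_x(t)=s_xg_x(s_xt).
\]
The new functions are again nondecreasing, they have mean $F$ for any fixed $s$, and $\tau_x=f_x^s(s_xu_x)$. Define
\[
W=\{x\in\Gamma:|s_xu_x-m_*|>\delta\},
\]
\[
D^+=\{x\in\Gamma:\tau_x>f^s_x(m_*+\delta)\},\qquad D^-=\{x\in\Gamma:\tau_x<f^s_x(m_*-\delta)\}.
\]
Monotonicity gives $D^\pm\sub W$. By \eqref{theta}, $W$ consists of the sites of $\Gamma$ that have type 0 or lie in $A\sd A_0$. In particular $W\sub\Lambda$.

Let $\hat a^\pm$ be samples of $\one_{D^\pm}$, and set
\[
b^\pm=\max\{P\hat a^\pm+w-\kappa/2,\,0\},\qquad U=\{x\in\Lambda:b_x^++b_x^->0\}.
\]
The {\em record} of the outcome is $R=(\theta,I,T,A_1,\hat a,\hat a^+,\hat a^-)$. It determines $A$, $s$, $w$, $b^\pm$ and $U$. Let $\R$ be the set of all records of outcomes in $\K_N$.

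\begin{lemma}\label{Rlemma}
With $X=(A\sd A_0)\sm\Gamma$, we have

\smallskip\noindent
{\rm (R1)} $|A\sd A_0|\le4|\partial A_0|/d+o(N)$ and $|X|=o(N)$;

\smallskip\noindent
{\rm (R2)} $|w|\le9|\partial A_0|/d+o(N)$ and $\sum_{x\notin B(\Gamma,1)}w(x)=o(N)$;

\smallskip\noindent
{\rm (R3)} $\sum_xb^\pm_x\le|D^\pm|+|w|+o(N)$;

\smallskip\noindent
{\rm (R4)} $|U|\le(4/\kappa)(|D^+|+|D^-|+2|w|)+o(N)=O(N)$ and $|U\sm B(\Gamma,1)|=o(N)$;

\smallskip\noindent
{\rm (R5)} $|\R|\le\exp[Nd^{-1/5}]$, and for given $I$ and $j\ge1$ there are at most $2\exp[O(Nd^{-4j})]$ possibilities for $A_j$.
\end{lemma}

\begin{proof}
Since $|A_0\sd A_1|\le2kN$, we have $\|P(\one_{A_1}+\hat a)-P\one_{A_0}\|^2=o(N)$. So all but $o(N)$ sites of $A\sd A_0$ satisfy $w_0=|P\one_{A_0}-\one_{A_0}|\ge1/4$. Sites with this property lie in $\Gamma$ and number at most $4|\partial A_0|/d$. This is (R1).

Each edge of $\partial A\sm\partial A_0$ meets $A\sd A_0$, and each edge of $\partial A$ that misses $\Gamma$ meets $X$. This gives (R2).

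By (R1) we have $|D^\pm|\le|W|=O(N)$, so $\|P(\hat a^\pm-\one_{D^\pm})\|^2=o(N)$. Then (R3) follows from $\max\{t-\kappa/2,0\}\le t^2/(2\kappa)$. Also, all but $o(N)$ sites of $U$ satisfy $P\one_{D^\pm}+w>\kappa/4$ for one of the two signs. Since $P\one_{D^\pm}$ vanishes off $B(\Gamma,1)$, this and (R2) give (R4).

For (R5), note that $|T|=O(N/d)$ by \eqref{thick}. By \eqref{walk}, any $n$ sites within distance $r$ of $T$ can be visited by a walk of length $O(N/d)+2nr$ from the origin. So Proposition~\ref{count} bounds the number of sets of at most $n$ such sites, {\em over all choices of $T$}, by
\[
2\exp\big[O(\sqrt{nN}+n\sqrt{dr})\big].
\]
We apply this three times. For $T$ itself, take $n=O(N/d)$ and $r=0$. For the first corners of the blocks of $A_j'$, take $n=Nd^{-9j}$ and $r=2^{j+1}k+8$; this gives the bound for $A_j$. For the supports of the three samples, take $n=O(kNd^{-3/4})$ and $r=4k+8$. The signs of the samples contribute a factor $\exp[O(kNd^{-3/4})]$, and $(\theta,I)$ contributes at most $2d^k$. Since $N=\Omega(d)$, we get $\log|\R|=O(Nd^{-1/4}k^{3/2})$.
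\end{proof}

We will also use the following consequence of \eqref{theta}:
\begin{equation}\label{good}
f^s_y(m_*-\delta)\le\tau_y\le f^s_y(m_*+\delta)\qquad\mbox{for }y\in B(\Gamma,2)\sm(W\cup X).
\end{equation}

\head{Second phase.}
The next definitions depend only on a record $R$ and on $(h,\sigma,(\ell_x))$. They make sense whether or not $R$ is the record of that outcome. Set
\[
t_x=g_x^s(m_*),\qquad v_x=f^s_x(m_*+\delta)-f^s_x(m_*-\delta),
\]
\[
\bar\tau_x=\begin{cases}t_x&x\in U\\ \tau_x&x\notin U,\end{cases}\qquad
\hat\tau_x=\begin{cases}t_x&x\in U\\ f^s_x(m_*)&x\notin U.\end{cases}
\]
Thus $\bar\tau$ will be the mean configuration after resampling, and $\hat\tau$ is a half-independent substitute for it. Let
\[
\B(a,a')=\frac1{2d}\sum_{xy\in\partial A,\ x\text{ even}}a_xa'_y,
\]
so that $4\B(1,1)=\D(s)$. Let $h^A$ be $h$ with its signs reversed on $A$, and let
\[
\Delta_A=\beta^{-1}\log\big(Z(h^A)/Z(h)\big).
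\]

Call a function $z$ {\em admissible} if $z=P(s(m_*+\xi))$ for some $\xi:\Z^d\to[-2,2]$ vanishing off $U$. For such $z$ put $\phi=(z+Pz)/2$, $\psi=s\phi-m_*$ and
\[
Q(z)=\sum_{x\in U}(|z_x|-m_*)^2+\sum_{x\notin U}(z_x-m_*s_x)^2+\D(z).
\]
By (R2) and (R4), each of
\begin{equation}\label{four}
Q(z),\qquad\D(z),\qquad\|\psi\|^2,\qquad\|z-m_*s\|^2
\end{equation}
is $O(N)$. Their square roots are $O(1)$-Lipschitz in $z$. So moving $z$ by $o(\sqrt N)$ changes each of them by $o(N)$.

Assign a sample to each $s\xi$, and keep one admissible $z$ for each sample that occurs. This gives a nonrandom set $\ZZ_R$ of admissible functions such that
\begin{equation}\label{net}
|\ZZ_R|\le\exp[Nd^{-1/2}]\ \mbox{\em and each admissible $z$ is within $o(\sqrt N)$ of $\ZZ_R$.}
\end{equation}
Finally, for $x\in U$ and admissible $z$, define
\[
L_x(a)=\int_0^a\big(g^s_x(m_*+a')-t_x\big)\,da',
\]
\[
Y_x(z)=L_x(\psi_x)+5\delta\big[g^s_x(m_*+|\psi_x|+5\delta)-g^s_x(m_*-|\psi_x|-5\delta)\big].
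\]
The second term is chosen so that
\begin{equation}\label{LY}
L_x(\psi_x+a)\le Y_x(z)\qquad\mbox{whenever }|a|\le5\delta.
\end{equation}

\begin{lemma}\label{ML}
With probability $1-O(e^{-\sqrt N})$ the following hold for every $R\in\R$.

\smallskip\noindent
{\rm (a)} At most $\eta N$ sites of $B(T,8)$ are atypical.

\smallskip\noindent
{\rm (b)} For each choice of sign, with $c_x=\min\{2b^\pm_x,\gamma/2\}$,
\[
\frac12\sum_{x\in U}\big|f^s_x(m_*\pm(\delta+c_x))-f^s_x(m_*\pm\delta)\big|\le(1-\gamma)\sum_xb_x^\pm+\eta N.
\]
{\rm (c)} All but $2\eta N$ sites of $U$ satisfy $|P(s(\hat\tau-m_*))|\le\delta$ and $Pv\le3\delta$.

\smallskip\noindent
{\rm (d)} $\sum_xw(x)v_x\le2\delta|w|+\eta N$.

\smallskip\noindent
{\rm (e)} Each of $\B(\hat\tau-t,\bar\tau)$, $\B(t,\hat\tau-t)$ and $\B(t,t)-m_*^2\B(1,1)$ has absolute value at most $\eta N$.

\smallskip\noindent
{\rm (f)} $\sum_{x\in U}(Y_x(z)-\E Y_x(z))\le\eta N$ for all $z\in\ZZ_R$.

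\smallskip\noindent
{\rm (g)} $\Delta_A\le2\eta N$.
\end{lemma}

\begin{proof}
{\em Items (a)--(f).} By (R5) and \eqref{net}, it is enough to show that for fixed $R$ (and $z$) each item fails with probability $\exp[-\Omega(\eta^2N)]$.

Note that $\E\hat\tau_x=\E t_x=m_*$ and $\E v_x\le2\delta$. So (a) and (c) follow from Proposition~\ref{avg}, since the sets involved have size at most $d^9N$.

Items (b), (d) and (f) concern sums of half-independent variables whose squared ranges add up to $O(N)$, so they follow from \eqref{bd}. In (b) we use \eqref{contract} to bound the mean, and in (f) we use $0\le Y_x(z)\le2|\psi_x|+10\delta$.

For the first quantity in (e), condition on $h$ and the odd spins. This fixes $\bar\tau$ at odd sites. By \eqref{noise}, what remains is a sum over even $x$ of independent centered terms bounded by $2w(x)$, and $\sum w(x)^2=O(N)$. The second quantity is handled in the same way, conditioning on $h$. The third is a centered function of $h$ on which $h_x$ has effect at most $2w(x)$.

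\medskip\noindent
{\em Item (g).} Here we follow \cite{DZ}. As a function of $h_x$, $Z(h)$ is proportional to $\cosh\beta(h_x+a)$ for some $|a|\le1$. So changing $h_x$ changes $\beta^{-1}\log(Z(h)/\prod_{y\in\Lambda}\cosh\beta h_y)$ by at most 2. For $H,H'\sub\Lambda$, the symmetry of $\nu$ shows that $\Delta_H-\Delta_{H'}$ has mean zero given the fields off $H\sd H'$. Thus \eqref{bd} gives
\begin{equation}\label{incr}
\PP(|\Delta_H-\Delta_{H'}|>a)\le2\exp[-a^2/(8|H\sd H'|)].
\end{equation}
The same bound holds for arbitrary finite sets, since $\Delta_H=\Delta_{H\cap\Lambda}$.

The record determines $A$ and $A_1$, and $|A\sd A_1|=O(kN)$. So by (R5) and \eqref{incr}, $\Delta_A-\Delta_{A_1}\le\eta N$ for all $R$, except with probability $\exp[-\Omega(\eta^2N/k)]$.

Next fix $I$ and $j\ge1$ with $d^{9j}\le N$. There are at most $4\exp[O(Nd^{-4j})]$ possible pairs $(A_j,A_{j+1})$, and each has $|A_j\sd A_{j+1}|\le3\cdot2^jkN$. So all of them satisfy $\Delta_{A_j}-\Delta_{A_{j+1}}\le2^{-j}\eta N$, except with probability
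\[
O\big(\exp[-\Omega(\eta^2N/(8^jk))]\big)=O(\exp[-N^{2/3}]).
\]
(We used $8^j\le N^{1/9}$ and $N=\Omega(d)$.) There are at most $d^k\log N$ choices of $(I,j)$. Since $A_j=\emptyset$ once $d^{9j}>N$, and $\Delta_\emptyset=0$, adding the increments gives (g).
\end{proof}

For a given record, set
\[
\xi=\tau-\bar\tau,\qquad y=s(m_*+\xi),\qquad z=Py,\qquad\rho=sP(s(\bar\tau-m_*)).
\]
Then $z$ is admissible, and $\rho$ does not depend on the spins in $U$. Since $\sigma=y+s(\bar\tau-m_*)$, we have
\begin{equation}\label{uz}
u=z+s\rho\quad\mbox{on }\Lambda.
\end{equation}
The next lemma extracts from the contour three conditions that involve only $R$, $h$ and $\sigma$.

\begin{lemma}\label{Xlemma}
Suppose an outcome in $\K_N$ has record $R$ and satisfies {\rm (a)--(e)}. Then, with $Q=Q(z)$,

\smallskip\noindent
{\rm (X1)} $\delta^2N+\delta|U|+\|z-m_*s\|^2\le CQ$;

\smallskip\noindent
{\rm (X2)} $|\rho_x|\le5\delta$ for all but $\delta Q$ sites $x\in U$;

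\smallskip\noindent
{\rm (X3)} $4\B(\bar\tau,\bar\tau)\ge m_*^2\D(s)-C\delta Q$.
\end{lemma}

Let $\XX_R(h)$ be the set of $\sigma$ satisfying (X1)--(X3), with the constants supplied by Lemma~\ref{Xlemma}. Note that (f) and (g) are conditions on $h$ alone.

\begin{lemma}\label{Elemma}
If $h$ satisfies {\rm (f)} and {\rm (g)}, then $\mu_h(\XX_R(h))\le e^{-\Omega(N)}$ for each $R\in\R$.
\end{lemma}

Lemmas~\ref{ML}--\ref{Elemma} give $\PP(\K_N)\le O(e^{-\sqrt N})+|\R|e^{-\Omega(N)}$, and with (R5) this is \eqref{toshow2}. It remains to prove the last two lemmas.

\begin{proof}[Proof of Lemma~\ref{Xlemma}]
Recall that $G\ge\delta^2N/2$. So errors $o(N)$ are $o(G)$, and (R1) and (R2) give $|A\sd A_0|+|w|\le CG$.

\medskip\noindent
{\em The size of $U$.}
Let $x\in W$ be typical. If a neighbor $x'$ has $s_{x'}=s_x$ and $x'\notin D^+\cup X$, then $s_x\sigma_{x'}\le s_xf_{x'}(s_x(m_*+\delta))$. This follows from the definition of $D^+$ if $x'\in\Gamma$, and from \eqref{good} otherwise. For the remaining neighbors the inequality fails by at most 2. There is a similar lower bound involving $D^-$. Averaging over $x'$ and using \eqref{typ}, we get
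\[
\pm(s_xu_x-m_*)-\delta\le2(P\one_{D^\pm}+w+P\one_X-\kappa)(x).
\]
All but $o(N)$ sites of $W$ are typical and satisfy $P\one_X\le\kappa/4$ and $P\one_{D^\pm}\le P\hat a^\pm+\kappa/4$. At these sites,
\begin{equation}\label{eb}
\pm(s_xu_x-m_*)-\delta\le2b_x^\pm.
\end{equation}
In particular
\begin{equation}\label{WU}
|W\sm U|=o(N).
\end{equation}

At most $4G/\gamma^2+|A\sd A_0|\le CG$ sites of $W$ have $|s_xu_x-m_*|>\gamma/2$. Any other site of $D^\pm$ that satisfies \eqref{eb} lies in $U$ and contributes 1 to the left side of (b). So by (b) and (R3),
\[
|D^\pm|\le CG+(1-\gamma)(|D^\pm|+|w|)+o(N).
\]
Hence $|D^\pm|\le CG$, and (R4) gives
\begin{equation}\label{Usize}
|U|\le CG/\delta.
\end{equation}

\noindent
{\em The spins off $U$.}
Let $X'=(W\sm U)\cup X\cup(\Z^d\sm B(\Gamma,2))$. By \eqref{good},
\begin{equation}\label{barhat}
|\bar\tau-\hat\tau|\le v+2\cdot\one_{X'}.
\end{equation}
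By (R1), (R4) and \eqref{WU}, all but $o(N)$ sites of $U$ have $P\one_{X'}\le\delta/2$. With (c), this shows that
\begin{equation}\label{rho}
|\rho_x|\le5\delta\quad\mbox{for all but $o(N)$ sites $x\in U$.}
\end{equation}
Similarly (R1), (R2) and \eqref{WU} give $\sum_{x\in X'}w(x)=o(N)$. Now write
\[
\B(\bar\tau,\bar\tau)-\B(t,t)=\B(\bar\tau-\hat\tau,\bar\tau)+\B(t,\bar\tau-\hat\tau)+\B(\hat\tau-t,\bar\tau)+\B(t,\hat\tau-t).
\]
The absolute values of the first two terms on the right add up to at most $\sum_xw(x)|\bar\tau_x-\hat\tau_x|$. So \eqref{barhat}, (d) and (e) give
\begin{equation}\label{wall}
4\B(\bar\tau,\bar\tau)\ge m_*^2\D(s)-8\delta|w|-o(N)\ge m_*^2\D(s)-C\delta G.
\end{equation}

\noindent
{\em Comparison of $G$ and $Q$.}
Let $s'=\sgn z$ and $s^0=\theta(1-2\cdot\one_{A_0})$. Then $\|z-m_*s'\|^2\le Q$, and therefore $\D(s')\le CQ$. We claim that
\begin{equation}\label{signs}
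|\{x:s'_x\ne s^0_x\}|\le CQ+o(N).
\end{equation}
All but $o(N)$ sites of $U$ have $s^0_x=\sgn u_x$ and $|u_x-z_x|\le5\delta$, by (R4), \eqref{theta}, \eqref{uz} and \eqref{rho}. If such a site has $s_x'\ne s_x^0$, then $|z_x|\le5\delta\le m_*/2$, so it contributes at least $\gamma^2/4$ to $Q$. Off $U$ we have $s^0=s$ except on $(W\sm U)\cup X$, and a site $x\notin U$ with $s'_x\ne s_x$ contributes at least $\gamma^2$ to $Q$. This proves \eqref{signs}.

It follows that $2|\partial A_0|/d=\D(s^0)\le CQ+o(N)$. Also, by \eqref{WU}, \eqref{uz} and \eqref{rho},
\[
\sum_{x\in\Gamma\text{ of type }0}(|u_x|-m_*)^2\le2Q+50\delta^2|U|+o(N).
\]
With \eqref{Usize} these bounds give $G\le CQ+C\delta G+o(N)$. Since $\delta$ is small, $G\le CQ$.

In particular $\delta^2N+\delta|U|\le CQ$. By \eqref{signs} and (R1), $s'$ and $s$ differ at no more than $CQ$ sites, so $\|z-m_*s\|^2\le CQ$. This proves (X1). Then (X2) and (X3) follow from \eqref{rho} and \eqref{wall}.
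\end{proof}

\begin{proof}[Proof of Lemma~\ref{Elemma}]
In terms of $\tau$, the weight of $\sigma$ is $\exp[\beta S(s\tau)+\beta\sum_\Lambda s_xh_x\tau_x]$. Replacing $S(s\tau)$ by $S(\tau)$ gives the weight of the configuration $\theta\tau$ in the field $h^A$, with the same boundary values. So these modified weights sum to $Z(h^A)$.

Fix $\tau$ off $U$, and let $Z'$ be the sum of the modified weights over the spins in $U$. Let $\pi$ be the product measure on $\{\pm1\}^U$ proportional to $\exp[\beta\sum_U(m_*+s_xh_x)\tau_x]$. Its means are the $t_x$. For some factor $Z''$ not depending on the spins in $U$, the weight of $\sigma$ is
\[
Z''\,\pi(\tau|_U)\exp\Big[\beta S(s\tau)-\beta m_*\sum_U\tau_x\Big].
\]
Jensen's inequality and the multilinearity of $S$ give
\[
Z'\ge Z''\exp\Big[\beta S(\bar\tau)-\beta m_*\sum_Ut_x\Big].
\]
Dividing, and then summing over $\tau$ off $U$, we obtain
\begin{equation}\label{peierls}
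\mu_h(\XX_R(h))\le e^{\beta\Delta_A}\max\E_\pi\big[e^{\beta J}\one_{\XX_R(h)}\big],\qquad J:=S(s\tau)-S(\bar\tau)-m_*\sum_x\xi_x,
\end{equation}
where the maximum is over $\tau$ off $U$.

We next rewrite $J$. We have
\[
S(s\tau)-S(\bar\tau)=-2\B(\bar\tau,\bar\tau)+\ip\xi\rho+m_*\ip{s\xi}{Ps}+\tfrac12\ip{s\xi}{P(s\xi)}
\]
and
\[
\D(y)=m_*^2\D(s)+2m_*\ip{s\xi}{s-Ps}+\|\xi\|^2-\ip{s\xi}{P(s\xi)}.
\]
Therefore
\[
J=\tfrac12\big[m_*^2\D(s)-4\B(\bar\tau,\bar\tau)\big]+\ip\xi\rho+\tfrac12\big[\|\xi\|^2-\D(y)\big].
\]
On $\XX_R(h)$ the first term is at most $C\delta Q$, by (X3). Let $\tilde\rho$ be $\rho$ truncated to $[-5\delta,5\delta]$. By (X2), replacing $\rho$ by $\tilde\rho$ costs at most $4\delta Q$. For the last term we use Proposition~\ref{spec}, noting that $y-\phi=s(\xi-\psi)$. This gives
\begin{equation}\label{J}
J\le\ip\xi{\psi+\tilde\rho}-\tfrac12\|\psi\|^2-\tfrac14\D(z)+C\delta Q(z).
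\end{equation}

Now classify the configurations in $\XX_R(h)$ according to a nearest point of $\ZZ_R$ to their $z$. Fix a nonempty class. From here on $z$ denotes its point of $\ZZ_R$, and $\phi$, $\psi$ and $Q$ are computed from that point. By \eqref{net}, the remark after \eqref{four}, and $\|\xi\|^2=O(N)$, inequality \eqref{J} remains true throughout the class with an extra term $o(N)$. Likewise (X1) remains true with a larger $C$.

The right side of \eqref{J} is now affine in the spins in $U$, and $\E_\pi e^{\beta a\xi_x}=e^{\beta L_x(a)}$. So by \eqref{LY} and (f), the class contributes at most $e^{\beta J'}$ to the expectation in \eqref{peierls}, where
\[
J'=\sum_{x\in U}\E Y_x(z)-\tfrac12\|\psi\|^2-\tfrac14\D(z)+C\delta Q+o(N).
\]
By the definition of $\Phi$,
\[
\E L_x(a)=a^2/2-[\Phi(m_*+a)-\Phi(m_*)].
\]
Also $F(m_*+a)-F(m_*-a)\le2a/\gamma$ for all $a\ge0$, by \eqref{contract} and $|F|\le1$. Since $m_*+\psi=s\phi$, condition \eqref{growth} yields
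\[
J'\le-\gamma\Big[\sum_{x\in U}(|\phi_x|-m_*)^2+\sum_{x\notin U}(\phi_x-m_*s_x)^2+\D(z)\Big]+C\delta\sum_{x\in U}(|\psi_x|+\delta)+C\delta Q+o(N).
\]
Because $\|\phi-z\|^2\le\D(z)/2$, the bracket is at least $Q/2$. The same bound and (X1) give $\|\psi\|^2\le CQ$. So by Cauchy--Schwarz and (X1),
\[
\delta\sum_{x\in U}(|\psi_x|+\delta)\le\delta\sqrt{|U|}\,\|\psi\|+\delta^2|U|\le C\sqrt\delta\,Q.
\]
As $\delta$ is small in terms of $\gamma$, and $Q=\Omega(N)$, we conclude that $J'\le-\gamma Q/4=-\Omega(N)$.

Finally, \eqref{peierls}, (g), \eqref{net} and $\beta\ge1$ give
\[
\mu_h(\XX_R(h))\le|\ZZ_R|\exp[\beta(2\eta N-\Omega(N))]=e^{-\Omega(N)}.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{Upper}

It remains to bound $m_d$ from above, which needs no contours. We begin with Gaussian fields. The argument is a cavity recursion, and the conclusion is the counterpart of the classical mean-field bound for the pure model \cite{Th}.

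\begin{proof}[Proof of Theorem~\ref{MT}(b)]
Assume first that $\beta<\infty$. Let $a_n$ be the supremum of $\frac12\E(\langle\sigma_x\rangle_\Lambda^{b}-\langle\sigma_x\rangle_\Lambda^{b'})$ over finite sets $\Lambda$, sites $x\in\Z^d$, and nonrandom boundary values $b\ge b'$ that agree at distance less than $n$ from $x$. Then $a_0\le1$, and we claim that $a_n\le F(a_{n-1})$ for $n\ge1$.

We may assume $x\in\Lambda$. Treat $\sigma_x$ as an additional boundary value $\lambda\in[-1,1]$, and differentiate the logarithm of the partition function in $\lambda$. This gives
\[
\langle\sigma_x\rangle^b_\Lambda=\tanh\beta(h_x+c),\qquad c=\frac12\int_{-1}^1\frac1{2d}\sum_{y\sim x}\langle\sigma_y\rangle^{b,\lambda}_{\Lambda\sm\{x\}}\,d\lambda.
\]
Define $c'$ in the same way from $b'$. Then $c$ and $c'$ do not depend on $h_x$, $c\ge c'$, and $\frac12\E(c-c')\le a_{n-1}$. As noted in Section~\ref{Setting}, $F$ is concave on $[0,\infty)$, so the even function $F'$ is nonincreasing there. Hence
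\[
\tfrac12\E[F(c)-F(c')]\le\E F((c-c')/2)\le F(a_{n-1}),
\]
which proves the claim.

By symmetry, $\E\langle\sigma_0\rangle^{+1}_\Lambda$ is therefore at most the $n$th iterate $F^n(1)$ whenever $\Lambda\supseteq B(0,n)$. This inequality passes to the limit $\beta=\infty$. The iterates decrease to the largest fixed point of $F$, which by concavity is $m_*$.
\end{proof}

Together with \eqref{lower}, this also completes the proof of Theorem~\ref{MT}(a).

\begin{proof}[Proof of the upper bound in Theorem~\ref{GT}]
Here $\beta$ and $\nu$ are fixed. For each $d$ take a box $\Lambda$ with $n\ge d$ sites, only $o(n)$ of which are within distance 2 of its complement. Extend $\sigma$ by zero. This changes $S(\sigma)$ by $o(n)$ from its value with boundary condition $+1$.

With $\phi=(P+P^2)\sigma/2$, Proposition~\ref{spec} gives $S(\sigma)\le\ip\sigma\phi-\|\phi\|^2/2$. By Proposition~\ref{sample}, each such $\phi$ is within $o(\sqrt n)$ of one of at most $\exp[nd^{-1/2}]$ nonrandom functions $\hat\phi$, each with $\|\hat\phi\|^2=O(n)$.

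Divide all weights by $\prod_{x\in\Lambda}2\cosh\beta h_x$. The total weight of the configurations assigned to $\hat\phi$ is then at most
\[
\exp\Big[\beta\sum_{x\in\Lambda}\Big(\int_0^{\hat\phi_x}\tanh\beta(t+h_x)\,dt-\frac{\hat\phi_x^2}2\Big)+o(n)\Big].
\]
By \eqref{bd}, with probability $1-o(1)$ this is $\exp[-\beta\sum_\Lambda\Phi(\hat\phi_x)+o(n)]$ for every $\hat\phi$. On the other hand, apply Jensen's inequality with the product measure whose means are $\tanh\beta(m_*+h_x)$. With \eqref{bd}, it shows that the total weight of all configurations is at least $\exp[-\beta n\Phi(m_*)-o(n)]$ with probability $1-o(1)$.

So with probability $1-o(1)$, the function $\hat\phi$ assigned to $\sigma\sim\mu^{+1}_{\Lambda,h}$ satisfies $\sum_\Lambda(\Phi(\hat\phi_x)-\Phi(m_*))=o(n)$. For each $a>0$ there is a $K$ such that $t\le m_*+a+K(\Phi(t)-\Phi(m_*))$ for all $t$. Hence, with probability $1-o(1)$,
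\[
\sum_{x\in\Lambda}\sigma_x=\sum_{x\in\Lambda}\hat\phi_x+o(n)\le(m_*+o(1))n.
\]
Since $\E\langle\sigma_x\rangle^{+1}_\Lambda\ge m_d$ for each $x$, we get $m_d\le m_*+o(1)$.
\end{proof}

Three finer questions about a {\em fixed} large $d$ are not settled here. First, Theorem~\ref{MT} confines the Gaussian transition to a window of width $o(1)$, but does not show that order is lost only once in that window. Second, when $m_*=0$, Theorem~\ref{GT} gives $m_d\to0$ but not $m_d=0$. Third, for fields $\pm\eps$ at low temperature, $m_*$ is a discontinuous function of $\eps$ \cite{Ah}, and it would be interesting to know whether $m_d$ is too. That would require comparing phases that are not related by reversing the field.

\begin{thebibliography}{99}
\small

\bibitem{Ah} A. Aharony, Tricritical points in systems with random fields, {\em Phys. Rev. B} {\bf 18} (1978).

\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, {\em Comm. Math. Phys.} {\bf 130} (1990).

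\bibitem{BB} P. Balister and B. Bollob\'as, Counting regions with bounded surface area, {\em Comm. Math. Phys.} {\bf 273} (2007).

\bibitem{BM} A. Basak and S. Mukherjee, Universality of the mean-field for the Potts model, {\em Probab. Theory Related Fields} {\bf 168} (2017).

\bibitem{BGP} M. Bassan, S. Gilboa and R. Peled, Non-constant ground configurations in the disordered ferromagnet, arXiv:2309.06437.

\bibitem{Be} A. Berretti, Some properties of random Ising models, {\em J. Stat. Phys.} {\bf 38} (1985).

\bibitem{BC} M. Biskup and L. Chayes, Rigorous analysis of discontinuous phase transitions via mean-field bounds, {\em Comm. Math. Phys.} {\bf 238} (2003).

\bibitem{BK} J. Bricmont and A. Kupiainen, Phase transition in the 3d random field Ising model, {\em Comm. Math. Phys.} {\bf 116} (1988).

\bibitem{CJN} F. Camia, J. Jiang and C.M. Newman, A note on exponential decay in the random field Ising model, {\em J. Stat. Phys.} {\bf 173} (2018).

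\bibitem{CP} M. Cassandro and E. Presutti, Phase transitions in Ising systems with long but finite range interactions, {\em Markov Process. Related Fields} {\bf 2} (1996).

\bibitem{Ch} J. Chalker, On the lower critical dimensionality of the Ising model in a random field, {\em J. Phys. C} {\bf 16} (1983).

\bibitem{DLX} J. Ding, Y. Liu and A. Xia, Long range order for three-dimensional random field Ising model throughout the entire low temperature regime, arXiv:2209.13998.

\bibitem{DZ} J. Ding and Z. Zhuang, Long range order for random field Ising and Potts models, {\em Comm. Pure Appl. Math.} {\bf 77} (2024).

\bibitem{Fi} H. Finner, A generalization of H\"older's inequality and some probability inequalities, {\em Ann. Probab.} {\bf 20} (1992).

\bibitem{FFS} D.S. Fisher, J. Fr\"ohlich and T. Spencer, The Ising model in a random magnetic field, {\em J. Stat. Phys.} {\bf 34} (1984).

\bibitem{HK} A. Hamm and J. Kahn, On Erd\H{o}s--Ko--Rado for random hypergraphs II, {\em Combin. Probab. Comput.} {\bf 28} (2019).

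\bibitem{Im} J.Z. Imbrie, The ground state of the three-dimensional random-field Ising model, {\em Comm. Math. Phys.} {\bf 98} (1985).

\bibitem{IM} Y. Imry and S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, {\em Phys. Rev. Lett.} {\bf 35} (1975).

\bibitem{KS} H. Kesten and R.H. Schonmann, Behavior in large dimensions of the Potts and Heisenberg models, {\em Rev. Math. Phys.} {\bf 1} (1989).

\bibitem{LM} J.L. Lebowitz and A.E. Mazel, Improved Peierls argument for high-dimensional Ising models, {\em J. Stat. Phys.} {\bf 90} (1998).

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in {\em Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989.

\bibitem{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, {\em S\'eminaire d'Analyse Fonctionnelle} 1980--81, \'Ecole Polytechnique.

\bibitem{SW} S.R. Salinas and W.F. Wreszinski, On the mean-field Ising model in a random external field, {\em J. Stat. Phys.} {\bf 41} (1985).

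\bibitem{Sap} A.A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, {\em Metody Diskret. Analiz.} {\bf 45} (1987).

\bibitem{SP} T. Schneider and E. Pytte, Random-field instability of the ferromagnetic state, {\em Phys. Rev. B} {\bf 15} (1977).

\bibitem{Th} C.J. Thompson, Upper bounds for Ising model correlation functions, {\em Comm. Math. Phys.} {\bf 24} (1971).

\end{thebibliography}

\end{document}
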